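\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\cE}{{\mathcal E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Edd}{EDdeg}
\newcommand{\qede}{\hfill$\lrcorner$}

\title[The ED degree via the Poincar\'e--Hopf theorem]
{The Euclidean distance degree of smooth projective varieties via the
Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Aluffi--Harris formula, which expresses the Euclidean
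distance degree of a nonsingular projective variety $X$ as a signed Euler
characteristic. The formula is obtained by applying the classical Poincar\'e--Hopf
theorem to one explicit vector field on an open subset of $X$. No characteristic
classes, stratifications, resolutions of singularities, or Morse theory are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a complex projective variety $X\subseteq\Pbb^{n-1}$ and a general $u\in\Cbb^n$,
the function $\sum_i(x_i-u_i)^2$ has finitely many critical points on the nonsingular
part of the affine cone over $X$. Their number is the {\em Euclidean distance
degree\/} $\Edd(X)$, introduced in~\cite{DHOST}. It is sensitive to the position of
$X$ with respect to the {\em isotropic quadric\/} $Q=\{x_1^2+\cdots+x_n^2=0\}$.
Aluffi and Harris found a formula for $\Edd(X)$ which is valid however singular or
nonreduced $Q\cap X$ may be.

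\begin{theorem*}[{\cite[Theorem~8.1]{AH}}]
If $X\subseteq\Pbb^{n-1}$ is a smooth variety not contained in $Q$, and $H$ is a
general hyperplane, then
\begin{equation}\label{eq:main}
\Edd(X)=(-1)^{\dim X}\chi\big(X\smallsetminus(Q\cup H)\big)\quad,
\end{equation}
where $\chi$ denotes the topological Euler characteristic.
\end{theorem*}

We know of two earlier proofs. The original one starts from an excess intersection
formula on the conormal space of $X$, compares two ideals through their integral
closures, and then passes from Segre classes to Milnor classes, to
Chern-Schwartz-MacPherson classes, and finally to Euler characteristics. Its authors
asked for a more direct explanation. Maxim, Rodriguez, and Wang provided one
in~\cite{MRWproj}, and extended the formula to singular varieties; see~\cite{MRW26}
for recent developments. They pass to an affine double cover of $X\smallsetminus Q$,
check that a hyperplane is transversal to a Whitney stratification of its closure, and
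apply a theorem of \cite{STV,ST} which rests on stratified Morse theory. For smooth
affine varieties, that theorem can also be proven by the nonproper Morse theory of
Palais and Smale, together with the finiteness of bifurcation sets
(\cite[\S2 and Theorem~3.1]{MRWmulti}).

The purpose of this note is to derive~\eqref{eq:main} from the Poincar\'e--Hopf theorem
on a compact manifold with boundary, working directly on
$U=X\smallsetminus(Q\cup H)$. Write $q(z)=\sum z_i^2$ and $\ell(z)=\sum u_iz_i$ for the
equations of $Q$ and $H$, and consider the two functions
\[
f=\frac{\ell^2}{q}\quad,\qquad g=\frac{|\ell\, q|}{|z|^3}
\]
on $U$. The first has $\Edd(X)$ critical points, and each is a zero of index
$(-1)^{\dim X}$ of the gradient of $\arg f$. The second tends to $0$ at the boundary
of $U$, so a vector field which agrees with the gradient of $-\log g$ near the boundary
has total index $\chi(U)$. The theorem follows if we can interpolate between these two
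gradients without creating zeros. This is possible because {\em they are linearly
independent near the boundary\/} (Proposition~\ref{prop:indep}).

This independence is the only delicate point, and it comes from playing two
observations against each other. Along a real analytic arc tending to the boundary,
$\log g$ diverges while $\arg f$ extends analytically. So in a normalized relation
$a\,d\log g+b\,d\arg f=0$ along the arc, $a$ must tend to~$0$. On the other hand, such a
relation says that we are at a critical point of the distance from a point $u'$ with
$|u'-u|\le 3|a|\,|u|$. These critical points stay close to those for $u$, so they cannot
tend to the boundary. At no stage do we need to look at the singularities of $Q\cap X$,
or at the position of $H$ with respect to them. Besides the Poincar\'e--Hopf theorem and
basic facts on morphisms and submersions, we use only the curve selection lemma.

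Several ingredients come from earlier work. The description of $\Edd(X)$ by the
critical points of $f$ is \cite[Proposition~3.1]{MRWproj}; we reprove it by completing
a square. The idea of controlling a function at infinity through the generic properness
of a correspondence is used to verify the Palais--Smale condition in \cite{LMW} and
\cite[Theorem~2.7]{MRWmulti}, and is close to Broughton's notion of
tameness~\cite{Br}. The study of $\arg f$ along arcs is modeled on Milnor's proof of his
fibration theorem \cite[\S4]{MilSing} and on its variants in~\cite{NZ,BP}. Critical
points of other products of powers of polynomials are counted in \cite{Sil,Huh} by a
logarithmic Poincar\'e--Hopf theorem, on a normal crossing compactification. Our
contribution is the comparison of $f$ and $g$ in~\S\ref{s:bdry}, which makes the
classical theorem sufficient. We do not address the singular case
of~\cite{MRWproj}.

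We relate $\Edd(X)$ to $f$ in~\S\ref{s:EDD}, prove the independence statement
in~\S\ref{s:bdry}, and deduce the theorem in~\S\ref{s:Euler}. Two examples
in~\S\ref{s:Ex} illustrate the argument.

\section{Preliminaries on the Euclidean distance degree}\label{s:EDD}

Throughout, $X\subseteq\Pbb^{n-1}$ is a smooth irreducible closed subvariety of
dimension~$m$, not contained in $Q$, and $C\subseteq\Cbb^n$ is the nonsingular part of
the affine cone over $X$. We write $x\cdot y=\sum x_iy_i$ for the standard {\em
bilinear\/} form, so that $q(x)=x\cdot x$, while $|x|^2=x\cdot\bar x$. Let $D_u$ be the
restriction to $C$ of $x\mapsto q(x-u)$. A point $x\in C$ is critical for $D_u$ if and
only if
\begin{equation}\label{eq:crit}
(u-x)\cdot w=0\quad\text{for all $w\in T_xC$}\quad.
\end{equation}

The following standard lemma specifies what `general' will mean.

\begin{lemma}\label{lem:general}
There is a dense Zariski open set $\Omega\subseteq\Cbb^n\smallsetminus\{0\}$ such that
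the following hold for every $u\in\Omega$.
\begin{itemize}
\item[(i)] The function $D_u$ has exactly $\Edd(X)$ critical points. Each of them is
nondegenerate and satisfies $u\cdot x=q(x)\ne0$.
\item[(ii)] If $u_\nu\to u$ and $x_\nu$ is a critical point of $D_{u_\nu}$, then a
subsequence of $(x_\nu)$ converges to a critical point of $D_u$.
\end{itemize}
\end{lemma}

\begin{proof}
The pairs $(x,u)\in C\times\Cbb^n$ satisfying~\eqref{eq:crit} form an affine bundle
$\cE$ of rank $n-\dim C$ over $C$. So $\cE$ is smooth and irreducible, of
dimension~$n$. Like any morphism of irreducible complex varieties of equal dimension,
the projection $\pi:\cE\to\Cbb^n$ is finite and \'etale over a dense Zariski open
set~$\Omega$. The number of sheets (possibly zero) is $\Edd(X)$, by definition. Since
$X\not\subseteq Q$, the locus $q(x)=0$ in $\cE$ has dimension less than $n$; we remove
from $\Omega$ the closure of its image, and the origin.

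Taking $w=x$ in~\eqref{eq:crit} gives $u\cdot x=q(x)$. In local coordinates $s_k$ on
$C$, the bundle $\cE$ is cut out by the equations $\partial D_u/\partial s_k=0$, so the
kernel of $d\pi$ at $(x,u)$ is the kernel of the Hessian of $D_u$ at $x$. This
proves~(i). Statement~(ii) holds because $\pi$ is proper over $\Omega$.
\end{proof}

From now on we fix $u\in\Omega$, and we let
\[
\ell(z)=u\cdot z\quad,\qquad H=\{\ell=0\}\quad,\qquad U=X\smallsetminus(Q\cup H)\quad.
\]
The hyperplanes obtained in this way form a dense open subset of the dual projective
space. The function $f=\ell^2/q$ is holomorphic and nowhere zero on $U$. For
$p=[z]\in U$, let
\[
x(p)=\frac{\ell(z)}{q(z)}\,z\ \in C\smallsetminus\{0\}
\]
be the orthogonal projection of $u$ onto the line $p$. Note that
\begin{equation}\label{eq:foot}
\ell(x(p))=q(x(p))=f(p)\quad.
\end{equation}

\begin{lemma}[{cf.~\cite[Proposition~3.1]{MRWproj}}]\label{lem:f}
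The function $f$ has exactly $\Edd(X)$ critical points on $U$, all nondegenerate.
\end{lemma}

\begin{proof}
The map $(t,p)\mapsto t\,x(p)$ identifies $\Cbb^*\times U$ with the open subset
$\{\ell q\ne0\}$ of $C$. This subset contains all critical points of $D_u$, by
Lemma~\ref{lem:general}(i). By~\eqref{eq:foot},
\[
D_u(t\,x(p))=q(u)-f(p)+(t-1)^2f(p)\quad.
\]
As $f(p)\ne 0$, the point $(t,p)$ is critical if and only if $t=1$ and $p$ is critical
for~$f$. The Hessian at such a point is block diagonal, with blocks $2f(p)$ and
$-\operatorname{Hess}_pf$. Now apply Lemma~\ref{lem:general}(i).
\end{proof}

\section{Independence near the boundary}\label{s:bdry}

The function $g([z])=|\ell(z)q(z)|/|z|^3$ is continuous on $X$, vanishes precisely on
$X\smallsetminus U$, and is smooth on $U$. We compare the two real $1$-forms $d\log g$
and $d\arg f:=\Im(df/f)$ on $U$.

\begin{prop}\label{prop:indep}
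There is an $\epsilon>0$ such that $d\log g$ and $d\arg f$ are linearly independent
over $\Rbb$ at every point of $U$ where $g\le\epsilon$.
\end{prop}

The proof rests on the following interpretation of a linear relation between the two
forms.

\begin{lemma}\label{lem:move}
Assume that
\begin{equation}\label{eq:rel}
a\,d\log g+b\,d\arg f=0
\end{equation}
at $p\in U$, where $a,b\in\Rbb$ and $a^2+b^2=1$. Then $x(p)$ is a critical point of
$D_{u'}$ for some $u'\in\Cbb^n$ with $|u'-u|\le3|a|\,|u|$.
\end{lemma}

\begin{proof}
Let $x=x(p)$ and $c=\ell(x)=q(x)$, and set $v=u-c\,\bar x/|x|^2$. Since
$|c|=|u\cdot x|\le|u|\,|x|$, we have $|v|\le2|u|$. Pull $f$ and $g$ back to the cone and
differentiate at $x$ in a direction $w\in T_xC$:
\begin{align*}
d\log g\,(w)&=\Re\left(\frac{u\cdot w}{c}+\frac{2x\cdot w}{c}
-\frac{3\bar x\cdot w}{|x|^2}\right)
=\Re\frac{\big(3v-2(u-x)\big)\cdot w}{c}\quad,\\
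d\arg f\,(w)&=\Im\left(\frac{2u\cdot w}{c}-\frac{2x\cdot w}{c}\right)
=\Re\frac{-2i\,(u-x)\cdot w}{c}\quad.
\end{align*}
A complex linear form whose real part vanishes is zero. Therefore \eqref{eq:rel} gives
\[
\big(3av-2(a+ib)(u-x)\big)\cdot w=0\quad\text{for all $w\in T_xC$}\quad.
\]
This is condition~\eqref{eq:crit} for the point $u'=u-\dfrac{3a}{2(a+ib)}\,v$, and
$|u'-u|=\frac32|a|\,|v|\le3|a|\,|u|$.
\end{proof}

We recall the {\em curve selection lemma\/} (\cite[Proposition~8.1.13]{BCR},
cf.~\cite[Lemma~3.1]{MilSing}): if $S\subseteq\Rbb^N$ is semialgebraic and $s_0$ lies in
its closure, then there is a real analytic map $\gamma:(-1,1)\to\Rbb^N$ with
$\gamma(0)=s_0$ and $\gamma(t)\in S$ for $t>0$.

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Let $S$ be the set of $(z,a,b)\in\Cbb^n\times\Rbb^2$ such that $|z|=1$, $a^2+b^2=1$,
$[z]\in U$, and \eqref{eq:rel} holds at $[z]$. This set is bounded. It is also
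semialgebraic: the pull-backs of the two forms have coefficients rational in $\Re z$ and
$\Im z$, and $T_zC$ is the kernel of a Jacobian matrix of constant rank, so
\eqref{eq:rel} is expressed by the vanishing of minors.

If the proposition fails, then the closure of $S$ contains a point $(z_0,a_0,b_0)$ with
$\ell(z_0)q(z_0)=0$. Choose a real analytic arc $(z(t),a(t),b(t))$ which starts at this
point and lies in $S$ for $t>0$. Write
\[
\ell(z(t))=t^jA(t)\quad,\qquad q(z(t))=t^kB(t)\quad,
\]
with $A$ and $B$ analytic and nonzero at $t=0$; then $j+k>0$. Along the arc
$p(t)=[z(t)]$, $t>0$, we have $g=t^{j+k}|AB|$ and $f=t^{2j-k}A^2/B$. The positive factor
$t^{2j-k}$ does not affect the argument of $f$, hence
\[
\frac{d}{dt}\log g=\frac{j+k}{t}+O(1)\quad,\qquad \frac{d}{dt}\arg f=O(1)
\]
as $t\to0^+$. Evaluating~\eqref{eq:rel} on $p'(t)$, we find that $a(t)\to0$.

By Lemma~\ref{lem:move}, $x(p(t))$ is then a critical point of $D_{u(t)}$ for points
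$u(t)$ tending to~$u$. By Lemma~\ref{lem:general}, along some sequence $t_\nu\to0^+$ the
points $x(p(t_\nu))$ converge to a point $x_0\in C$ with $\ell(x_0)=q(x_0)\ne0$. Thus
$p(t_\nu)\to[x_0]\in U$. This is a contradiction, since $p(t_\nu)\to[z_0]\notin U$.
\end{proof}

\section{Euclidean distance degree and Euler characteristics}\label{s:Euler}

We use the {\em Poincar\'e--Hopf theorem\/} in the form given in~\cite[\S6]{MilTop}. If
a smooth vector field on a compact manifold $M$ has isolated zeros and points outward
along $\partial M$, then the sum of its indices is $\chi(M)$. The index at a
nondegenerate zero is the sign of the Jacobian determinant.

\begin{theorem}\label{thm:Euler}
For every $u\in\Omega$, we have $\chi(U)=(-1)^m\Edd(X)$.
\end{theorem}

\begin{proof}
If $m=0$, every point of $U$ is critical for $f$, and the statement is
Lemma~\ref{lem:f}. Assume $m>0$, take $\epsilon$ as in Proposition~\ref{prop:indep},
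and let
\[
M=\{p\in X \mid g(p)\ge\epsilon/2\}\subseteq U\quad.
\]
The map $g:\{0<g<\epsilon\}\to(0,\epsilon)$ is proper since $X$ is compact, and is a
submersion by Proposition~\ref{prop:indep}. A proper submersion to an interval is a
trivial fibration (Ehresmann). So $M$ is a compact manifold with boundary and a
deformation retract of $U$, and $\chi(M)=\chi(U)$.

Choose a smooth function $\lambda:U\to[0,1]$ equal to $1$ where $g\le\epsilon/2$ and to
$0$ where $g\ge\epsilon$. Let $\xi$ be the vector field dual to the $1$-form
\[
(1-\lambda)\,d\arg f-\lambda\,d\log g
\]
with respect to any Riemannian metric on $U$. Along $\partial M$ it is the gradient of
$-\log g$, so it points outward. Where $g\le\epsilon$, neither $\xi$ nor $d\arg f$
vanishes, by Proposition~\ref{prop:indep}. Where $g>\epsilon$, $\xi$ is the gradient of
(a local branch of) $\arg f$. As $f$ is holomorphic, it follows that the zeros of $\xi$
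on $M$ are precisely the critical points of $f$ on~$U$. By Lemma~\ref{lem:f}, there are
$\Edd(X)$ of them.

Each of these critical points is nondegenerate, so in suitable holomorphic coordinates
the quadratic part of $\log f$ is $s_1^2+\cdots+s_m^2$. The quadratic part of $\arg f$
is then $2\sum_k\Re s_k\,\Im s_k$, with Hessian determinant $(-4)^m$. Every zero of
$\xi$ therefore has index $(-1)^m$, and the Poincar\'e--Hopf theorem gives
$\chi(M)=(-1)^m\Edd(X)$.
\end{proof}

This completes the proof of~\eqref{eq:main}.

\begin{remark}
Formula~\eqref{eq:main} also holds if $X\subseteq Q$, with both sides equal to $0$.
Indeed, in this case $D_u(x)=q(u)-2u\cdot x$, so the set of critical points is invariant
under scaling. For general $u$ this set is finite (as $\dim\cE=n$) and does not contain
the origin, so it is empty.
\qede\end{remark}

\begin{remark}
The smoothness of $X$ along $Q$ was never used: the proof applies word for word whenever
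$X\smallsetminus Q$ is nonsingular. The formula in this generality is also a case of
\cite[Theorem~1.3]{MRWproj}.
\qede\end{remark}

\section{Examples}\label{s:Ex}

\subsection{Curves}
If $X$ is a curve, then a general $H$ misses $Q\cap X$, and $f$ has a zero or a pole at
each point of $X\smallsetminus U$. Proposition~\ref{prop:indep} then says that $\arg f$
turns monotonically along the small level curves of $g$ around these points. The form
$df/f$ has $\deg X+\#(Q\cap X)$ simple poles, so its number of zeros is
\[
\Edd(X)=\deg X+\#(Q\cap X)-\chi(X)=-\chi(U)\quad,
\]
as in~\cite[\S9]{AH}. In higher dimension $X$ meets $Q\cap H$, and $f$ may have a finite
nonzero limit along an arc tending to the boundary. Lemma~\ref{lem:move} is what allows
us to treat these arcs together with all the others.

\subsection{Spheres}
Let $X$ be the quadric $x_1^2+\cdots+x_{n-1}^2=x_n^2$, with $n\ge3$. On $X$ we have
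$q=2x_n^2$, so $Q\cap X$ is everywhere nonreduced. Its complement is the affine quadric
$y\cdot y=1$ in $\Cbb^{n-1}$, on which $f=\frac12(\hat u\cdot y+u_n)^2$, where
$\hat u=(u_1,\dots,u_{n-1})$. The critical points of $f$ on $U$ are the two points at
which $y$ is proportional to $\hat u$, so $\Edd(X)=2$. The affine quadric and its
general hyperplane section have the homotopy types of $S^{n-2}$ and $S^{n-3}$.
Therefore
\[
\chi(U)=\chi(S^{n-2})-\chi(S^{n-3})=(-1)^{n-2}\cdot2\quad,
\]
in agreement with Theorem~\ref{thm:Euler}.

\end{document}
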